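\documentclass[12pt,leqno]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\wl}{\omega_\ell^\varphi}
\newcommand{\Dq}{\Delta^{(q)}}
\newcommand{\Eq}{E_n^{(q)}}
\newcommand{\bm}{\bar\mu}
\newcommand{\norm}[2]{\left\|#1\right\|_{#2}}
\DeclareMathOperator{\dist}{dist}

\title{{\sc Monotone, convex and $q$-monotone polynomial approximation with
interpolatory constraints}\thanks{{\it AMS classification:} 41A05, 41A10,
41A25, 41A29. {\it Keywords and phrases:} shape preserving approximation,
monotone interpolation, convex interpolation, exact order of approximation.}}
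\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f\in C[-1,1]$ be monotone or convex, and let $A\subset[-1,1]$ be a finite
set containing $\pm1$.
\begin{enumerate}[(i)]
\item From which degree on is there a polynomial that has the shape of $f$ and
coincides with $f$ on $A$?
\item How close to $f$ can such a polynomial be?
\end{enumerate}
We answer both questions with matching upper and lower bounds. The order of the
least degree is given by an explicit formula in the data. From this degree on,
the error for each {\em individual} $f$ is the error without interpolation plus
one explicit term. This holds up to constants, a constant factor in the degree,
and a modulus of smoothness of arbitrarily high order. The constants in the error
estimates do not depend on $f$ or on the number of nodes. In particular, the
Jackson--Stechkin estimates remain valid once the step $1/n$ is multiplied by a
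logarithm, and this logarithm cannot be removed.

For $q$-monotone approximation with $q\ge3$, we show that estimates with
constants independent of $f$ fail, even for a fixed set of nodes and all large
degrees.
\end{abstract}

\tableofcontents

\section{Introduction}

Can a polynomial preserve the shape of a function and also interpolate it at
prescribed points, and at what cost in accuracy? Dzyubenko and Kopotun \cite{DK}
posed this question and settled it for shapes defined by a sign condition on the
values, such as positive and onesided approximation. For monotone, convex and,
more generally, $q$-monotone approximation, they observed that the polynomial
need not exist \cite[Lemma 1.1]{DK}.

In their example, a $q$th divided difference of the data vanishes. For $q=1,2$
this is the only obstruction to existence, and the question remains for all other
data. For increasing functions it is explicitly left open by Kopotun, Leviatan
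and Shevchuk \cite[Section 1]{KLS}. This paper answers it in the uniform norm.

\medskip

Let $I:=[-1,1]$, let $\norm{\cdot}{U}$ be the uniform norm on $U$, and put
$\|\cdot\|:=\norm{\cdot}{I}$. We write $\Pi_n$ for the polynomials of degree
$\le n$, and $\Dq$ for the continuous functions on $I$ with nonnegative $q$th
divided differences. With $\varphi(x):=\sqrt{1-x^2}$, the classical and the
Ditzian--Totik moduli of smoothness are $\w_k$ and $\w_k^\varphi$. The set of
nodes is
\[
A=\{\alpha_i\}_{i=0}^p,\qquad -1=\alpha_p<\dots<\alpha_1<\alpha_0=1,\qquad p\ge2,
\]
and $\I(f,A)$ is the set of functions that coincide with $f$ on $A$. For
$f\in\Dq$, we compare
\[
\Eq(f):=\inf_{P\in\Pi_n\cap\Dq}\|f-P\|
\quad\text{and}\quad
\Eq(f;A):=\inf_{P\in\Pi_n\cap\Dq\cap\I(f,A)}\|f-P\|,
\]
where $\inf\emptyset:=\infty$.

\subsection{Earlier work}

Approximation without interpolation is well understood for $q=1,2$. If
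$f\in C^r(I)\cap\Dq$, then
\begin{equation}\label{jackson}
\Eq(f)\le c(k,r)\,n^{-r}\w_k(f^{(r)},1/n),\quad n\ge k+r,
\qquad\text{provided $r\ge q$ or $k+r\le q+1$.}
\end{equation}
See \cite[Section 7.2]{survey} for these results and their history. For every
$q$, it is also known \cite{KLPS} that $\Eq(f)\le c\,\w_2^\varphi(f,1/n)$.

Interpolation without approximation has a separate history. Monotone
interpolating polynomials exist for strictly monotone data, by the theorems of
Wolibner \cite{Wo} and Young \cite{Yo}. Their degree was estimated by Passow and
Raymon \cite{PR}, among others. For equidistant nodes, Iliev \cite{Il} obtained
the bound $cp\ln(e+\mu^*/\mu_*)$, where $\mu^*$ and $\mu_*$ are the largest and
the smallest increments of the data, and showed that it is exact in the worst
case. Ford and Roulier \cite{FR} considered interpolation and approximation
together. We are not aware of earlier sharp estimates of $\Eq(f;A)$ that are
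uniform in the data, or of a formula for the least degree of a convex interpolant
of arbitrary data.

Two ideas used below are borrowed. Matching data by a nearly diagonal system of
peak polynomials is a standard device in monotone interpolation. Our kernels, and
the logarithmic sum that controls their degree, follow the theory of fast
decreasing polynomials of Ivanov and Totik \cite{IT}.

\subsection{Two illustrative examples}\label{examples}

\noindent{\bf Example 1.} Let $q\in\{1,2\}$, $r\in\N$, $0<a\le1$,
$A=\{-1,-1/2,0,1\}$ and $f(x)=x_+^r+ax^q$. Without interpolation, the error has
order $n^{-r}$. A $q$-monotone interpolant appears when $n$ reaches the order
$\ln(e/a)$, and from then on
\begin{equation}\label{ex1}
\Eq(f;A)\sim\left(\frac{\ln(e+n^{-r}/a)}{n}\right)^{r},
\end{equation}
with constants depending only on $r$. So there is an exponentially long range of
degrees in which interpolation is possible but costs a logarithm.

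\medskip

\noindent{\bf Example 2.} Let $0<b\le a\le1$, $A=\{0,\pm1/2,\pm1\}$ and
$f(x)=|x|+ax_+^2+b(-x)_+^2$. The least degree of a convex interpolant has order
$a^{-1}\ln(ea/b)$. Thus the two sides of the corner play different roles.

\subsection{Summary of main results}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|p{4.3in}|l|}\hline
\multicolumn{3}{|c|}{\bf $q$-monotone approximation with interpolatory
constraints}\\ \hline
$q=1,2$ & least degree of an interpolant, for all strict data
 & Theorem~\ref{thdeg}\\ \cline{2-3}
 & two-sided estimate of $\Eq(f;A)$, for each $f$
 & Theorem~\ref{thmain}\\ \cline{2-3}
 & Jackson--Stechkin estimates with a logarithm in the step
 & Corollary~\ref{corj}\\ \hline
$q\ge3$ & interpolation costs at most a factor depending on $f$ and $A$, and the
 dependence on $f$ cannot be removed & Theorem~\ref{thq}\\ \hline
$q=1$ & pointwise estimates with constants independent of $f$ are false
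 & Theorem~\ref{thpoint}\\ \hline
\end{tabular}
\end{center}

\section{Main results}

\subsection{Monotone and convex interpolation}

Let $q\in\{1,2\}$. The natural metric for polynomials is
$\sigma(x,y):=|\arccos x-\arccos y|$. For an interval $U\subset I$, let
$\sigma(U)$ be its length in this metric, and let
$U^t:=\{x\in I:\sigma(x,U)\le t\}$. Put
\[
J_i:=[\alpha_i,\alpha_{i-1}],\qquad h_i:=|J_i|,\qquad
d:=\min_{1\le i\le p}\sigma(J_i).
\]
The data enter through the normalized divided differences
\[
\mu_j:=\mu_j(f):=(\alpha_{j-1}-\alpha_{j+q-1})^q\,
[\alpha_{j-1},\dots,\alpha_{j+q-1};f],\qquad 1\le j\le p-q+1 .
\]
For $q=1$, they are the increments of $f$. If some $\mu_j$ vanishes, then a
$q$-monotone interpolating polynomial must have degree $<q$, by \eqref{peano}
below. We therefore assume that the data are {\em strict}, that is,
$\mu_*:=\min_j\mu_j>0$. Define
\[
W(\nu):=1+\max_{|i-j|\le\nu}\ln\frac{\mu_i}{\mu_j},\qquad
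L:=\sum_{\nu=1}^\infty\frac{W(\nu)}{\nu^2}.
\]
If $q=1$, set $m_i:=\mu_i$, $R:=0$ and $\kappa:=1$. If $q=2$, extend the data by
$\mu_0:=\mu_1$ and $\mu_p:=\mu_{p-1}$, let $\mu_j^+$ and $\mu_j^-$ be the larger
and the smaller of $\mu_{j-1}$ and $\mu_{j+1}$, and set
\[
m_i:=\min\{\mu_{i-1},\mu_i\},\qquad
R:=\max_{1\le j\le p-1}\frac{\mu_j}{\mu_j^+}\ln\frac{e\mu_j^+}{\mu_j^-},\qquad
\kappa:=\max_{|i-j|=1}\frac{h_i}{h_j}.
\]
In both cases, let
\[
N(f,A):=(L+R)/d .
\]
This quantity depends only on the nodes and on the values of $f$ at them.

\begin{theorem}[least degree of an interpolant]\label{thdeg}
Let $q\in\{1,2\}$, let $f\in\Dq$ have strict data on $A$, and let $n^*$ be the
least degree of a polynomial in $\Dq\cap\I(f,A)$. Then
\[
c(A)\,N(f,A)\le n^*\le c(\kappa)\,N(f,A).
\]
\end{theorem}

The upper bound is uniform in the number of nodes. For $q=1$, the sum $L$ is also
the right quantity as this number grows: Lemma~\ref{lemlog} shows that, for every
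concave rate of growth of $W$, the bound is attained up to absolute constants
once $L$ is large.

\subsection{Monotone and convex approximation with interpolatory constraints}

Fix an integer $\ell\ge2$ and a sufficiently large constant $K=K(\ell)\ge1$ (it
is chosen in Lemma~\ref{lemtheta}). Let
\[
V(f,U):=2\inf_{\Lambda\in\Pi_{q-1}}\norm{f-\Lambda}{U}.
\]
For $f\in\Dq$, this is the increment of $f$ over $U$ if $q=1$, and the largest
deviation of $f$ from its chord if $q=2$. With $\sup\emptyset:=0$, define
\[
\Theta_n:=\Theta_n(f,A):=\sup\left\{V(f,J_i^t):\ 1\le i\le p,\ \ 0\le t\le d,\ \
V(f,J_i^t)\ge m_i\,e^{K(1+nt)}\right\}.
\]
The data force an interpolant to be flat on $J_i$, to within $m_i$. The quantity
$\Theta_n$ measures the part of $f$ that leaves this flat piece faster than a
polynomial of degree $n$ can. Our main result is that nothing else is lost.

\begin{theorem}[monotone and convex approximation with interpolatory
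constraints]\label{thmain}
Let $q\in\{1,2\}$ and $\ell\ge2$. There is $C=C(\ell,\kappa)\in\N$ such that, for
every $f\in\Dq$ with strict data on $A$ and every $n\ge N(f,A)$,
\begin{equation}\label{main}
C^{-1}E^{(q)}_{Cn}(f;A)\ \le\ \Eq(f)+\wl(f,1/n)+\Theta_n(f,A)\ \le\
5\left(\Eq(f;A)+\wl(f,1/n)\right).
\end{equation}
\end{theorem}

For $q=1$, the constant $C$ does not depend on the nodes at all. For $q=2$, it
depends only on the ratios of neighboring steps. Since $\ell$ is arbitrary,
\eqref{main} applies to functions of any finite smoothness.

\begin{corollary}[Jackson--Stechkin estimates]\label{corj}
Let $q\in\{1,2\}$, let $k$ and $r$ be as in \eqref{jackson}, and let
$f\in C^r(I)\cap\Dq$ have strict data on $A$. Then, for $n\ge cN(f,A)$,
\[
\Eq(f;A)\le c\,\delta^r\w_k(f^{(r)},\delta),\qquad
\delta:=\frac1n\min\left\{W(1),\
\ln\Bigl(e+\frac{n^{-r}\w_k(f^{(r)},1/n)}{\mu_*}\Bigr)\right\},
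\]
where $c=c(k,r,\kappa)$.
\end{corollary}

The logarithm is sharp, by \eqref{ex1}. It disappears when the Jackson error
drops below $\mu_*$, and also when neighboring $\mu_j$ are comparable. For
instance, let $\alpha_j=\cos(j\pi/p)$ and $\mu_i\le(1+|i-j|)^\beta\mu_j$ for all
$i,j$. Then $L+R\le c(\beta)$, so the estimate \eqref{jackson} survives
interpolation at a number of nodes proportional to $n$.

\subsection{$q$-monotone approximation with $q\ge3$}

Let $\mathcal C:=\{g|_A:g\in\Dq\}\subset\R^{p+1}$ be the cone of $q$-monotone
data.

\begin{theorem}[$q$-monotone approximation with interpolatory
constraints]\label{thq}
Let $q\ge3$ and $p\ge q+1$.
\begin{enumerate}[\rm(i)]
\item Let $f\in\Dq$. If $f|_A$ is a boundary point of $\mathcal C$, then every
polynomial in $\Dq\cap\I(f,A)$ has degree $<q$. If it is an interior point, then
$\Eq(f;A)\le c(f,A)\Eq(f)$ for all large $n$.
\item For every $D>0$, there is $f\in\Dq$ such that $f|_A$ is an interior point
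of $\mathcal C$ and
\[
\Eq(f;A)\ge D\,\w_2(f,1/n)\quad\text{for all large $n$.}
\]
\end{enumerate}
\end{theorem}

Part (i) is an elementary convexity argument. Part (ii) is what separates
$q\ge3$ from $q=1,2$. Indeed, for $q=1,2$ and a fixed $f$ with strict data, we
have $\Theta_n=0$ for all large $n$. Hence \eqref{main} gives
$\Eq(f;A)\le c\,\w_2(f,1/n)$ for such $n$, with $c$ independent of $f$.

\section{Negative results}

Unless stated otherwise, $q\in\{1,2\}$, the function $f\in\Dq$ has strict data,
and constants $c>0$ depend only on $\ell$ and $\kappa$.

\subsection{Auxiliary statements}

For an interval $U\subset I$ and any $x\in U$, we have
$|U|\sim\sigma(U)(\varphi(x)+\sigma(U))$. Hence
\begin{equation}\label{ratio}
|U'|/|U|\le c\,(\sigma(U')/\sigma(U))^2,\qquad U\subset U'.
\end{equation}
At an inner node $\alpha_j$,
\begin{equation}\label{metric}
\varphi(\alpha_j)\ge cd,\quad\text{and}\quad
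|x-y|\sim\sigma(x,y)\varphi(\alpha_j)\quad\text{if }\
\sigma(x,\alpha_j),\ \sigma(y,\alpha_j)\le d/2 .
\end{equation}
If $q=1$, let $H_j$ be the indicator of $J_j$. If $q=2$, let $H_j$ be the hat
function on $J_j\cup J_{j+1}$ with $H_j(\alpha_j)=h_j+h_{j+1}$; its Lipschitz
constant is at most $1+\kappa$. For smooth $G$,
\begin{equation}\label{peano}
\mu_j(G)=\int_IH_jG^{(q)},
\end{equation}
and, for every continuous $G$, $|\mu_j(G)|\le c_0\|G\|$ with $c_0:=4(1+\kappa)$.
Finally,
\begin{equation}\label{flat}
V(G,J_i)\le m_i\quad\text{and}\quad V(G,J_i^d)\le3e^{W(1)}m_i,
\qquad G\in\Dq\cap\I(f,A).
\end{equation}
This is clear for $q=1$. For $q=2$, use that a convex function lies below its
chord over $J_i$ and above the extensions of the adjacent chords.

\begin{lemma}[growth away from an interval]\label{lemgrowth}
If $J\subset I$ is an interval, $\sigma(J)\ge h>0$, $s\ge0$ and
$\Lambda\in\Pi_1$, then
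\[
\norm{f-\Lambda}{J^s}\le c(\ell)(1+s/h)^{3\ell}
\left(\norm{f-\Lambda}{J}+\wl(f,h)\right).
\]
\end{lemma}

\begin{proof}
Let $x\in J^s\setminus J$. Take $U\subset J$ with $\sigma(U)=h$ at the end of $J$
nearest to $x$, and let $U'$ be the convex hull of $U$ and $x$. Suppose that
$y\pm\ell u/2\in U'$, $u>0$. On one side of $y$ we have $\varphi\le\varphi(y)$,
and so $u\le\sigma(U')\varphi(y)$. Whitney's inequality therefore gives
$Q\in\Pi_{\ell-1}$ with
\[
\norm{f-Q}{U'}\le c\,\wl(f,h+s)\le c(1+s/h)^\ell\,\wl(f,h).
\]
The last step is a standard property of $\wl$, see \cite{DT}. By \eqref{ratio},
$\norm{Q-\Lambda}{U'}\le c(1+s/h)^{2\ell}\norm{Q-\Lambda}{U}$, and the lemma
follows from the triangle inequality.
\end{proof}

\begin{lemma}[propagation of smallness]\label{lemtwo}
There is an absolute constant $\vartheta\in(0,1)$ with the following property.
Let $T\in\Pi_n$, $x^*\in I$, $\rho>0$ and $\beta\in\N$. Suppose that
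$|T(x)|\le v(1+\sigma(x,x^*)/\rho)^\beta$ on $I$, and that $|T|\le m$ on an
interval $U\subset I$ with $\sigma(U)\ge\rho/2$ and $\sigma(x^*,U)\le\rho$. Then
\[
|T(x^*)|\le c(\beta)\,e^{2n\rho}\,m^{\vartheta}v^{1-\vartheta}.
\]
\end{lemma}

\begin{proof}
We may assume that $m\le v$. Let $\theta^*:=\arccos x^*$ and
\[
G(z):=T(\cos z)\left(\frac{\sin((z-\theta^*)/\rho)}{(z-\theta^*)/\rho}
\right)^{\beta}.
\]
This is an entire function of exponential type $\le n+\beta/\rho$, and
$|G|\le cv$ on $\R$. Hence $|G|\le cve^{2n\rho}$ in the disk
$|z-\theta^*|\le2\rho$. Also, $|G|\le m$ on a segment of length $\rho/2$ lying in
$|z-\theta^*|\le3\rho/2$. The harmonic measure of this segment at the center of
the disk is at least an absolute constant $\vartheta$. It remains to apply the
two-constants theorem.
\end{proof}

\subsection{Monotone and convex approximation}

\begin{lemma}[the term $\Theta_n$]\label{lemtheta}
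If $K=K(\ell)$ is large enough and $n\ge1/d$, then
\begin{enumerate}[\rm(i)]
\item $\Theta_n\le4\bigl(\Eq(f;A)+\wl(f,1/n)\bigr)$;
\item $\Theta_n\le c\,\wl(f,\lambda/n)$, where
$\lambda:=\min\{W(1),\ \ln(e+\wl(f,1/n)/\mu_*)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\w:=\wl(f,1/n)$. Let $i$ and $t\le d$ be such that
$v:=V(f,J_i^t)\ge m_ie^{Kn\rho}$, where $\rho:=t+1/n$. Note that $n\rho\ge1$ and
$\rho/2\le d$.

(i) Suppose that $P\in\Pi_n\cap\Dq\cap\I(f,A)$, $E:=\|f-P\|$ and $v>4(E+\w)$. By
\eqref{flat}, there is $\Lambda\in\Pi_{q-1}$ such that $T:=P-\Lambda$ satisfies
$|T|\le m_i$ on $J_i$. Choose $x^*\in J_i^t$ with
$|T(x^*)|=v':=\norm{T}{J_i^t}$. Then $v'\ge(v-2E)/2\ge v/4>E+\w$.
Lemma~\ref{lemgrowth}, applied to $J_i^t$ with $h=1/n$, gives
\[
|T(x)|\le cv'(1+n\sigma(x,x^*))^{3\ell}
\le cv'(n\rho)^{3\ell}(1+\sigma(x,x^*)/\rho)^{3\ell},\qquad x\in I.
\]
Lemma~\ref{lemtwo} with $U=J_i$ now yields $v\le4v'\le m_ie^{c_1n\rho}$, where
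$c_1=c_1(\ell)$. This is impossible if $K>c_1$.

(ii) Lemma~\ref{lemgrowth} with $h=\rho/2$ and \eqref{flat} give
$v\le c_2(m_i+\wl(f,\rho))$, where $c_2=c_2(\ell)$. If $e^K\ge2c_2$, then
$v\le2c_2\wl(f,\rho)$. It follows that
$\mu_*e^{n\rho}\le v\le c(n\rho)^\ell\w$, and so $n\rho\le c\ln(e+\w/\mu_*)$. The
second inequality in \eqref{flat} gives $n\rho\le cW(1)$. Thus
$\rho\le c\lambda/n$.
\end{proof}

\begin{lemma}[lower bound for the degree]\label{lemdeg}
If $P\in\Pi_n\cap\Dq\cap\I(f,A)$, then $L+R\le c(A)n$.
\end{lemma}

\begin{proof}
In this proof, constants depend on $A$. Take $i$ with $m_i=\mu_*$. By
\eqref{flat} and Chebyshev's inequality, $\|P-\Lambda\|\le c^n\mu_*$ for some
$\Lambda\in\Pi_{q-1}$. Hence $\mu_j\le c_0c^n\mu_*$ for all $j$, and $L\le cn$.

Now let $q=2$, and consider the $j$th term in the definition of $R$. If
$\mu_j\le c\mu_j^+$, as is the case for $j=1$ and $j=p-1$, this term is at most
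$cL$. So let $2\le j\le p-2$. Denote by $J^\pm$ the interval between $\alpha_j$
and the neighboring node that carries $\mu_j^\pm$. Let $T$ be the difference
between $P$ and its chord over $J^-$, and put $\gamma_j:=\mu_j/(h_j+h_{j+1})$. By
\eqref{flat},
\[
|T|\le\mu_j^-\ \text{ on }J^-,\qquad
\bigl|T(x)-\gamma_j|x-\alpha_j|\bigr|\le\mu_j^+\ \text{ on }J^+ .
\]
Bernstein's lower bound for the approximation of $|x|$ shows that
$t:=2\mu_j^+/\gamma_j\ge c/n$. We may assume that $t$ is small, since otherwise
$\mu_j\le c\mu_j^+$. Let $x^*\in J^+$ satisfy $|x^*-\alpha_j|=t$. Then
$|T(x^*)|\ge\mu_j^+$, and $|T(x)|\le c\mu_j^+(1+|x-x^*|/t)$ on $J^-\cup J^+$. Map
this union affinely onto $I$ and apply Lemma~\ref{lemtwo} with $\rho\sim t$. We
get
\[
\ln(e\mu_j^+/\mu_j^-)\le c(1+nt)\le cnt\le cn\mu_j^+/\mu_j .\qedhere
\]
\end{proof}

\begin{lemma}[sharpness of the sum $L$ for many nodes]\label{lemlog}
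Let $q=1$, $\alpha_j=\cos(j\pi/p)$ and $\mu_j=e^{-w(j-1)}$, where $w$ is concave
and nondecreasing on $[0,\infty)$ and $w(0)=0$. Then $n^*\ge p(c'L-c'')$, with
absolute constants $c',c''>0$.
\end{lemma}

\begin{proof}
Here $d=\pi/p$ and $W(\nu)=1+w(\min\{\nu,p-1\})$. By concavity, $L\le c(1+S)$,
where $S:=\sum_{\nu=1}^{p-1}w(\nu)\nu^{-2}$. Let $P\in\Pi_n$ be a monotone
interpolant, and put $T(\theta):=P(\cos\theta)-P(\cos(\theta+d))$. Then $T(0)=1$
and $|T|\le2$ on $\R$. Moreover, $|T|\le2e^{-w(\nu)}$ on $[\nu d,(\nu+1)d]$ for
$1\le\nu\le p-1$. Hence, for nonreal $z$ with $|z|=d$,
\[
\ln|T(z)|\le n|\Im z|+\frac{|\Im z|}{\pi}\int_\R\frac{\ln|T(t)|}{|z-t|^2}\,dt
\le nd+\ln2-\frac{|\Im z|}{9\pi d}\,S .
\]
Averaging over this circle, we obtain $0=\ln|T(0)|\le nd+\ln2-cS$.
\end{proof}

\subsection{$q$-monotone approximation with $q\ge3$}

Here $H_j$, $1\le j\le p-q+1$, denotes the B-spline of order $q$ with the knots
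$\alpha_{j+q-1},\dots,\alpha_{j-1}$. A nonzero linear functional on $\R^{p+1}$
that is nonnegative on $\mathcal C$ annihilates $\Pi_{q-1}|_A$. So it is a
combination of $q$th divided differences and has the form
\begin{equation}\label{dual}
g|_A\mapsto\int_Is\,dg^{(q-1)},\qquad s=\sum_jc_jH_j\ge0,\quad s\not\equiv0 .
\end{equation}
The data of $f\in\Dq$ lie on the boundary of $\mathcal C$ if and only if one of
these functionals vanishes at them.

\begin{lemma}[negative result for $q\ge3$]\label{lemq}
Let $q\ge3$, $p\ge q+1$, $a:=\alpha_{p-q}$ and $b:=(a+\alpha_{p-q-1})/2$. For
small $\tau>0$, put $\xi:=a-\tau$ and
\[
f(x):=\frac{(x-\xi)_+^{q-1}}{(q-1)!}+\frac{(x-b)_+^q}{q!}.
\]
Then $f|_A$ is an interior point of $\mathcal C$, and
$\Eq(f;A)\ge c(q,A)\tau^{-1}n^{-2}$ for all large $n$.
\end{lemma}

\begin{proof}
Constants depend on $q$ and $A$, but not on $\tau$. The measure $df^{(q-1)}$ is
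the unit mass at $\xi$ plus Lebesgue measure on $[b,1]$. Let $H$ be the leftmost
B-spline. Its support is $[-1,a]$, and we normalize it so that
$H(x)=(a-x)_+^{q-1}$ for $x\ge\alpha_{p-q+1}$. Suppose that a functional
\eqref{dual} vanishes at $f|_A$. Then $s=0$ on $[b,1]$, and hence on $[a,1]$, so
$s$ is a multiple of $H$. Since also $s(\xi)=0$, we get $s\equiv0$. Thus the data
are interior.

Fix $\chi\in C^\infty$ with support in $(\alpha_{p-q+1},b)$ such that
$0\le\chi\le1$ and $\chi=1$ in a neighborhood of $a$. Let
\[
\phi(x):=\chi(x)\bigl(H(\xi)+H'(\xi)(x-\xi)\bigr).
\]
Then $\|\phi^{(q)}\|\le c\tau^{q-2}$. The function $H$ is nonnegative, and it is
convex on the support of $\chi$, so $H-\phi\ge0$ on $I$. Furthermore, $H-\phi$
vanishes on the support of $df^{(q-1)}$, and
$H-\phi\ge c\tau^{q-3}(x-\xi)^2$ on $U:=[\xi-\tau/2,\xi+\tau/2]$.

Let $P\in\Pi_n\cap\Dq\cap\I(f,A)$ and $E:=\|f-P\|$. Interpolation gives
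$\int H\,d(P-f)^{(q-1)}=0$. Integrating by parts, we obtain
\begin{equation}\label{var}
c\tau^{q-3}\int_U(x-\xi)^2P^{(q)}\le\int_I(H-\phi)P^{(q)}
=-\int_I\phi\,d(P-f)^{(q-1)}\le c\tau^{q-2}E .
\end{equation}
We may assume that $E\le1/n$. Test $d(P-f)^{(q-1)}$ against $\chi$ and against a
bump supported in $U$. For large $n$, this shows that $\int\chi P^{(q)}\le2$ and
$\int_UP^{(q)}\ge1/2$. By the first bound and Nikolskii's inequality,
$P^{(q)}\le cn$ in a fixed neighborhood of $a$. So at least $1/4$ of the mass of
$P^{(q)}$ on $U$ lies at distance $\ge c/n$ from $\xi$. The left side of
\eqref{var} is therefore at least $c\tau^{q-3}n^{-2}$.
\end{proof}

\section{Construction of interpolating polynomials}

In this section, $q\in\{1,2\}$ and $n\ge N(f,A)$, so that $nd\ge L+R$. Let
$P_0\in\Pi_n\cap\Dq$ attain $\Eq(f)$, and put
\[
g:=P_0^{(q)}\ge0,\qquad \e:=\Eq(f)+\wl(f,1/n)+\Theta_n,\qquad
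\bm_j:=\min\{\mu_j,\e\}.
\]
We assume that $\e>0$, since otherwise $f=P_0$. The construction has two steps.
First we remove a little from $g$, so that every $\mu_j$ is undershot by a
controlled amount. Then we make up the deficits exactly, using peak polynomials.

Let $M:=Bn$, where $B=B(\ell,\kappa)$ is a large integer. Constants $c$ do not
depend on $B$. The letter $\eta$ stands for positive quantities that depend only
on $\ell$, $\kappa$ and $B$ and tend to $0$ as $B\to\infty$.

The function $W$ is nondecreasing and subadditive, and $W(1)\le L\le nd$. We
often use the following fact: if the indices of two of the numbers $\mu_j$, $m_i$
differ by $\nu$, then their ratio is at most $e^{W(\nu+1)}$.

For an interval $U$, let $D_U(x):=\dist(x,\partial U)^{q-1}$, so that $D_U=1$ if
$q=1$. For smooth $G$,
\begin{equation}\label{green}
\int_UD_Ug\le2V(P_0,U),\qquad
\norm{G}{U}\le\norm{G}{\partial U}+\int_UD_U|G^{(q)}| .
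\end{equation}
For $q=2$, both inequalities follow from the Green function of $U$.

\subsection{Local construction}

Let $\gamma:=3\ell+1$ and $1/M\le t\le d/8$. Define $Z_t$ as the largest function
on $[0,\infty)$ such that $Z_t\le1$,
\[
Z_t(s)\le e^{-Mt}\ \text{ for }s\ge t,\qquad\text{and}\qquad
Z_t(s)\le\nu^{-2}e^{-BW(\nu)}\ \text{ for }s\ge\nu d/8,\ \nu\in\N .
\]

\begin{lemma}[steps and peaks]\label{lemker}
Let $y\in I$ with $\sigma(y,\pm1)\ge d/2$, and let $1/M\le t\le d/8$. There are
polynomials $S$ and $b$ of degree $\le cM$ such that $0\le S\le1$ and $b\ge0$ on
$I$,
\begin{equation}\label{step}
|S(x)-\mathbf 1_{[y,1]}(x)|\le c(1+M\sigma(x,y))^{-\gamma}Z_t(\sigma(x,y)),
\qquad x\in I,
\end{equation}
and, for $s\ge0$,
\begin{equation}\label{peak}
\int_{\sigma(x,y)\le1/M}b\,dx\ge c,\qquad
\int_{\sigma(x,y)\ge s}(1+M\sigma(x,y))^2\,b\,dx\le cZ_t(s).
\end{equation}
\end{lemma}

\begin{proof}
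For $0<a\le\pi$ and $\beta\ge1$, let $\nu:=\lceil e\pi/a\rceil$ and
\[
k_{a,\beta}(\theta):=\left(\frac{\sin(\nu\theta/2)}{\nu\sin(\theta/2)}
\right)^{2\lceil\beta\rceil}.
\]
This is an even trigonometric polynomial of degree $\le2e\pi\beta/a$. It equals
$1$ at $0$, and $0\le k_{a,\beta}(\theta)\le\min\{1,(a/(e|\theta|))^\beta\}$ for
$|\theta|\le\pi$. Put
\[
k:=k_{1/M,\,\gamma+4}\ k_{t,\,Mt}
\prod_{j\ge0:\ 2^jd/8\le\pi}k_{2^jd/8,\,BW(2^{j+1})}.
\]
Since $\sum_j2^{-j}W(2^{j+1})\le cL\le cnd$, the degree of $k$ is at most $cM$.
By construction,
\[
k(\theta)\le c(1+M|\theta|)^{-\gamma-2}Z_t(|\theta|),\qquad|\theta|\le\pi .
\]
Here two powers of the first factor supply the $\nu^{-2}$ in $Z_t$. By
Bernstein's inequality, $k\ge1/2$ for $|\theta|\le c/M$. Hence
$\int_{-\pi}^\pi k\sim1/M$.

With $\tilde k:=k/\int_{-\pi}^\pi k$ and $\theta_0:=\arccos y$, define
\[
S(\cos\theta):=\int_{-\theta_0}^{\theta_0}\tilde k(\theta-\phi)\,d\phi,\qquad
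b(\cos\theta):=\frac{\tilde k(\theta-\theta_0)+\tilde k(\theta+\theta_0)}
{\varphi(y)} .
\]
The left side of \eqref{step} is at most the integral of $\tilde k$ over
$\sigma(x,y)\le|\phi|\le\pi$, which proves \eqref{step}. For \eqref{peak},
substitute $x=\cos\theta$. Since $\varphi(y)\ge cd\ge c/M$, we have
$|\sin\theta|\le c\varphi(y)(1+M|\theta-\theta_0|)$. Also,
$\sin\theta\sim\varphi(y)$ for $|\theta-\theta_0|\le1/M$. Both estimates follow.
\end{proof}

\subsection{Global construction}

For $1\le i\le p$, let
\[
\tau_i:=\min\left\{1,\frac{8c_0\e}{m_i}\right\},\qquad
\zeta_i:=\min\left\{\frac{\e}{m_i},\frac{m_i}{\e}\right\}\le\tau_i,\qquad
t_i:=\min\left\{\frac d8,\ \frac{1+\ln_+(\e/m_i)}{8Kn}\right\}.
\]
Note that $t_i\ge1/M$ if $B\ge8K$. The definition of $\Theta_n$ is used only in
the next estimate. Either $V(f,J_i^{4t_i})\le\Theta_n$, or
$V(f,J_i^{4t_i})<m_ie^{K(1+4nt_i)}\le c\max\{m_i,\e\}$. In both cases,
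\begin{equation}\label{near}
\tau_i\,V(P_0,J_i^{4t_i})\le c\e .
\end{equation}
Lemma~\ref{lemgrowth} and \eqref{flat} give
\begin{equation}\label{far}
\tau_i\,V(P_0,J_i^{s})\le c(1+ns)^{\gamma-1}\e,\qquad s\ge0 .
\end{equation}
Suppose that one of the numbers $m_j$, $\mu_j$ with $|j-i|\le2$ exceeds $\e$.
Then $\ln_+(\e/m_i)\le W(3)\le3nd$, and so, in this case,
\begin{equation}\label{tlow}
t_i\ge\frac{1+\ln_+(\e/m_i)}{32Kn}.
\end{equation}

An inner node $\alpha_j$ separates $J_j$ from $J_{j+1}$. Let $j^*\in\{j,j+1\}$ be
the index with the smaller $m$, ties being broken arbitrarily. For $q=2$, put
$\lambda_j:=(h_j+h_{j+1})/\varphi(\alpha_j)$, and note that $\lambda_j\ge cd$.

\begin{lemma}[making room]\label{lemroom}
If $B$ is large enough, there is a polynomial $u$ of degree $\le cM$ such that
$0\le u\le2$ on $I$,
\begin{equation}\label{removed}
\int_{J_i}D_{J_i}\,u\,g\le c\e,\qquad1\le i\le p,
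\end{equation}
and the deficits $z_j:=\mu_j-\int_IH_j(1-u)^2g$ satisfy
\begin{equation}\label{deficit}
\frac{\bm_j}2\le z_j\le\mu_j,\qquad
z_j\le\begin{cases}c\e,&q=1,\\ c\e\lambda_j/t_{j^*},&q=2.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
For $1\le j\le p-1$, let $y_j$ be the point with $\sigma(y_j,\alpha_j)=t_{j^*}$
that lies in $J_j\cup J_{j+1}$ but not in $J_{j^*}$. Let $S_j$ be the step from
Lemma~\ref{lemker} with $y=y_j$ and $t=t_{j^*}$, and define
\[
u:=\tau_p+\sum_{j=1}^{p-1}(\tau_j-\tau_{j+1})S_j .
\]
If each $S_j$ is replaced by $\mathbf 1_{[y_j,1]}$, this becomes a step function
equal to $\tau_i$ on the central part of $J_i$.

\medskip\noindent{\bf Step 1:} pointwise bounds.
Fix $x\in J_i$. Call an inner node $\alpha_j$ {\em near} if
$\sigma(x,\alpha_j)\le d/4$. At most one node is near, and it is an endpoint of
$J_i$. For any other inner node, $\sigma(x,y_j)\ge\nu d/8$ with
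$\nu:=\max\{1,|i-j|\}$. Moreover,
\[
|\tau_j-\tau_{j+1}|\le c\,e^{3W(\nu)}\zeta_i .
\]
Indeed, the jump is at most $c\e/m_{j^*}\le ce^{3W(\nu)}\e/m_i$. It vanishes
unless $\max\{m_j,m_{j+1}\}>\e$, and in that case $1\le e^{3W(\nu)}m_i/\e$. By
\eqref{step}, the nodes that are not near contribute an error of at most
$c\zeta_i\sum_\nu\nu^{-2}e^{(3-B)W(\nu)}\le\eta\zeta_i$. Thus
\begin{equation}\label{uform}
|u(x)-\tau_i-(\tau_{i'}-\tau_i)\chi(x)|\le\eta\zeta_i .
\end{equation}
Here $\chi=0$ if no node is near. If $\alpha_j$ is near, then $J_{i'}$ is the
other interval ending at $\alpha_j$, and $\chi=S_j$ for $j=i-1$, while
$\chi=1-S_j$ for $j=i$. There are two cases.

If $j^*=i'$, then $\tau_{i'}\ge\tau_i$ and, by \eqref{step},
\begin{equation}\label{chi}
\chi(x)\le c(1+n\sigma(x,\alpha_j))^{-\gamma}\qquad\text{if }\
\sigma(x,\alpha_j)\ge2t_{i'} .
\end{equation}
If $j^*=i$, then $\tau_{i'}\le\tau_i$ and $\chi(x)\le ce^{-Mt_i}$. The jump
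vanishes unless $m_{i'}>\e$, and in that case \eqref{tlow} gives
$e^{-Mt_i}\le\eta\min\{1,m_i/\e\}$. So the term containing $\chi$ is at most
$\eta\zeta_i$ in absolute value.

Consequently, $\tau_i-\eta\zeta_i\le u\le1+\eta\zeta_i$ on $J_i$. For large $B$,
this implies that $0\le u\le2$ and
\begin{equation}\label{square}
(1-u)^2\le1-\tau_i+\eta\zeta_i\le1-\tau_i/2\quad\text{on }J_i .
\end{equation}

\medskip\noindent{\bf Step 2:} the deficits are not too small.
We have $\int H_jg\le\mu_j+c_0\e$, and $m_i\le\mu_j$ for every $J_i$ in the
support of $H_j$. If $\mu_j\le8c_0\e$, then $\tau_i=1$ for these $i$, and
\eqref{square} gives
\[
\int H_j(1-u)^2g\le9c_0\e\cdot\eta\mu_j/\e\le\mu_j/2 .
\]
If $\mu_j>8c_0\e$, then $\tau_i\ge8c_0\e/\mu_j$ for these $i$, and
\[
\int H_j(1-u)^2g\le(\mu_j+c_0\e)(1-4c_0\e/\mu_j)\le\mu_j-3c_0\e .
\]
This proves the first part of \eqref{deficit}.

\medskip\noindent{\bf Step 3:} proof of \eqref{removed}.
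By \eqref{uform}, $u\le2\tau_i+\tau_{i'}\chi$ on $J_i$, and the second term is
needed only if $j^*=i'$. The first term contributes at most $c\e$, by
\eqref{green} and \eqref{near}. For the second, let
$U_s:=\{x\in J_i:\sigma(x,\alpha_j)\le s\}$, where $s\le d/4$. By \eqref{metric},
$D_{J_i}\le cD_{J_{i'}^{2s}}$ on $U_s$. Hence
\[
\int_{U_s}D_{J_i}\,g\le cV(P_0,J_{i'}^{2s}).
\]
Taking $s=2t_{i'}$ and using \eqref{near}, we see that $U_{2t_{i'}}$ contributes
at most $c\e$. Split the rest of $U_{d/4}$ into the sets on which
$2^\nu\le1+n\sigma(x,\alpha_j)<2^{\nu+1}$, $\nu\ge0$. By \eqref{chi} and
\eqref{far}, they contribute at most
$c\e\sum_\nu2^{-\nu\gamma}2^{\nu(\gamma-1)}\le c\e$.

\medskip\noindent{\bf Step 4:} the deficits are not too large.
Since $1-(1-u)^2\le2u$, we have $z_j\le c_0\e+2\int H_jug$. For $q=1$, it remains
to use \eqref{removed}.

For $q=2$, let $t:=t_{j^*}$ and $Y:=\{x:\sigma(x,\alpha_j)\le t\}$, and note that
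$\lambda_j/t\ge c$. For $i=j,j+1$, we have $H_j\le c(\lambda_j/t)D_{J_i}$ on
$J_i\setminus Y$. Near $\alpha_j$ this follows from \eqref{metric}, and near the
other endpoint from the Lipschitz bound for $H_j$. So the integral outside $Y$ is
at most $c\e\lambda_j/t$, by \eqref{removed}. On $Y$, we have $u\le2\tau_{j^*}$
and $H_j\le c(\lambda_j/t)D_{J_{j^*}^{2t}}$. The same bound for the integral over
$Y$ now follows from \eqref{green} and \eqref{near}.
\end{proof}

\begin{lemma}[peaks for the deficits]\label{lemfill}
If $B$ is large enough, there are polynomials $b_j\ge0$ on $I$, of degree
$\le cM$, such that $\int_IH_jb_j=1$ and, for $1\le l\le p-q+1$ and
$1\le i\le p$,
\begin{equation}\label{fill}
\sum_{j\ne l}z_j\int_IH_lb_j\le\frac{z_l}2,\qquad
\sum_jz_j\int_{J_i}D_{J_i}b_j\le c\e .
\end{equation}
\end{lemma}

\begin{proof}
{\bf Case 1:} $q=1$. Let $b_j$ be the peak from Lemma~\ref{lemker}, with $y$ the
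$\sigma$-midpoint of $J_j$ and $t=d/8$, divided by its integral over $J_j$. For
$\nu:=|l-j|\ge1$, \eqref{peak} and \eqref{deficit} give
\[
\int_{J_l}b_j\le c\nu^{-2}e^{-BW(\nu)},\qquad z_j\le c\bm_j\le ce^{W(\nu)}z_l .
\]
This proves the first inequality in \eqref{fill}. The second follows from it,
since $z_i\le c\e$.

\medskip\noindent
{\bf Case 2:} $q=2$. A peak centered at $\alpha_j$ would put too much mass under
the neighboring hat with the smaller $\mu$. We therefore shift it towards the
other neighbor. Let $\bm_j^\pm:=\min\{\mu_j^\pm,\e\}$ and
\[
s_j:=\frac1M\ln\frac{e\bm_j^+}{\bm_j^-}.
\]
Then $1/M\le s_j\le3d/B\le d/8$. We claim that
\begin{equation}\label{key}
z_js_j/\lambda_j\le\eta\bm_j^+ .
\end{equation}
If $\mu_j^+\le\e$, then $z_j\le\mu_j$ and $\lambda_j\ge cd$ show that the left
side is at most $cR\mu_j^+/(Md)\le c\mu_j^+/B$. If $\mu_j^+>\e$, then
\eqref{tlow} holds for $i=j^*$. Since $m_{j^*}\le\mu_j^-$, it gives
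$s_j\le32Kt_{j^*}/B$, and \eqref{key} follows from \eqref{deficit}.

Let $v_j$ be the point with $\sigma(v_j,\alpha_j)=s_j$ on the side of the
neighboring node that carries $\mu_j^+$. Take the peak $b$ from
Lemma~\ref{lemker} with $y=v_j$ and $t=s_j$, and put $b_j:=b/\int H_jb$. By
\eqref{ratio} and \eqref{peak}, $\int H_jb\ge c(h_j+h_{j+1})$. Write
$\sigma':=\sigma(x,\alpha_j)$. Then $\sigma'\le s_j(1+M\sigma(x,v_j))$, and so
\[
|x-\alpha_j|\le\sigma'(\varphi(\alpha_j)+\sigma')
\le cs_j\varphi(\alpha_j)(1+M\sigma(x,v_j))^2 .
\]
Together with \eqref{peak} and \eqref{key}, this gives
\begin{equation}\label{leak}
z_j\int_{\sigma(x,v_j)\ge s}|x-\alpha_j|\,b_j\,dx\le\eta\bm_j^+Z_{s_j}(s),
\qquad s\ge0 .
\end{equation}

For $l\ne j$, we have $H_l(\alpha_j)=0$, and hence
$H_l(x)\le(1+\kappa)|x-\alpha_j|$. We apply \eqref{leak} in three ways.
\begin{enumerate}[(i)]
\item If $\alpha_l$ is the neighbor carrying $\mu_j^+$, then
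$z_j\int H_lb_j\le\eta\bm_l$.
\item If $\alpha_l$ is the other neighbor, then the support of $H_l$ lies at
$\sigma$-distance $\ge s_j$ from $v_j$. Since $Z_{s_j}(s_j)\le\bm_j^-/\bm_j^+$,
we again have $z_j\int H_lb_j\le\eta\bm_l$.
\item If $\nu:=|l-j|\ge2$, then the support of $H_l$ lies at $\sigma$-distance
$\ge\nu d/8$ from $v_j$, and $\bm_j^+\le e^{3W(\nu)}\bm_l$. Hence
$z_j\int H_lb_j\le\eta\nu^{-2}\bm_l$.
\end{enumerate}
Summing over $j$ and recalling that $z_l\ge\bm_l/2$, we get the first inequality
in \eqref{fill}. For the second, note that $D_{J_i}(x)\le|x-\alpha_j|$ on $J_i$,
that $\bm_j^+\le\e$, and that $\sigma(v_j,J_i)\ge|i-j|d/8$ if $|i-j|\ge2$. By
\eqref{leak}, the sum is at most $c\e\sum_j(1+|i-j|)^{-2}$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thmain}]
The right inequality in \eqref{main} follows from Lemma~\ref{lemtheta}(i), since
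$\Eq(f)\le\Eq(f;A)$.

For the left one, fix $B$ so that Lemmas~\ref{lemroom} and \ref{lemfill} hold,
and consider the linear system
\[
\sum_jx_jz_j\int_IH_lb_j=z_l,\qquad1\le l\le p-q+1 .
\]
Divide the $l$th equation by $z_l$. By \eqref{fill}, the matrix then differs from
the identity by a matrix of $\ell_\infty$ norm at most $1/2$, and all right sides
equal $1$. So the system has a solution with $|x_j-1|\le1$ for all $j$.

Let $P$ be the polynomial that interpolates $f$ at $\alpha_0,\dots,\alpha_{q-1}$
and satisfies
\[
P^{(q)}=(1-u)^2g+\sum_jx_jz_jb_j .
\]
Then $P\in\Dq$, and its degree is at most $cM$. By \eqref{peano},
$\mu_l(P)=\mu_l(f)$ for all $l$. Hence $P\in\I(f,A)$. In particular,
$|P-P_0|\le\e$ at the nodes. By \eqref{green}, \eqref{removed} and \eqref{fill},
\[
\norm{P-P_0}{J_i}\le\e+\int_{J_i}D_{J_i}\Bigl(2ug+2\sum_jz_jb_j\Bigr)\le c\e,
\qquad1\le i\le p .
\]
Thus $\|f-P\|\le c\e$.
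\end{proof}

\begin{proof}[Proof of Theorem~\ref{thdeg}]
The upper bound is Theorem~\ref{thmain} with $\ell=2$ and
$n=\lceil N(f,A)\rceil$; note that $N(f,A)\ge1$. The lower bound is
Lemma~\ref{lemdeg}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corj}]
Take $\ell:=\max\{2,k+r\}$, so that $\wl(f,t)\le ct^r\w_k(f^{(r)},t)$. Apply
Theorem~\ref{thmain} with $\lfloor n/C\rfloor$ in place of $n$. Then estimate
the middle part of \eqref{main} by \eqref{jackson} and Lemma~\ref{lemtheta}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thq}]
If $f|_A$ is a boundary point, then every interpolating polynomial $P\in\Dq$
satisfies $\int sP^{(q)}=0$ for some $s$ from \eqref{dual}. Hence
$P^{(q)}\equiv0$.

Let $f|_A$ be an interior point. Polynomials are dense in $\Dq$, because
Bernstein polynomials preserve $q$-monotonicity. So there are finitely many
polynomials in $\Dq$ such that the convex hull of their data contains the
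$\ell_\infty$ ball of some radius $\mu>0$ about $f|_A$. Let $n$ be at least their
largest degree, and let $P_0\in\Pi_n\cap\Dq$ attain $E:=\Eq(f)$. We may assume
that $E>0$. Choose a convex combination $Q$ of these polynomials with
$Q=f+\mu(f-P_0)/E$ on $A$. Then $(\mu P_0+EQ)/(\mu+E)$ lies in
$\Pi_n\cap\Dq\cap\I(f,A)$, and its error is at most $E(1+\|f-Q\|/\mu)$. This
proves (i).

Part (ii) follows from Lemma~\ref{lemq}, since the functions there satisfy
$\w_2(f,1/n)\le cn^{-2}$ with $c$ independent of $\tau$.
\end{proof}

\begin{proof}[Verification of the examples in Section~\ref{examples}]
We have $N(f,A)\sim\ln(e/a)$ in Example~1 and $N(f,A)\sim a^{-1}\ln(ea/b)$ in
Example~2. The statements about the degree follow from Theorem~\ref{thdeg}. The
upper bound in \eqref{ex1} is Corollary~\ref{corj}, applied with
$\w_1(f^{(r-1)},t)\le ct$.

For the lower bound, let $\ell:=r+1$ and $X:=n^{-r}/a$. By Bernstein's theorem on
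the approximation of $x_+^r$, we have $\Eq(f;A)\ge cn^{-r}\ge c\,\wl(f,1/n)$. This
settles the case of bounded $X$, and shows that $\Theta_n\le c\Eq(f;A)$. For
large $X$, take $J_i=[-1/2,0]$ and $t:=(\ln X)/(2Kn)\le d$. Then $m_i\sim a$ and
\[
V(f,J_i^t)\ge ct^r\ge caX\ge m_ie^KX^{1/2}=m_ie^{K(1+nt)} .
\]
Hence $\Theta_n\ge ct^r$.
\end{proof}

\section{Appendix: Pointwise estimates}

The estimates in \cite{DK} are pointwise and involve
$\rho_n(x):=n^{-1}\varphi(x)+n^{-2}$. Without interpolation, such estimates also
hold for monotone approximation (see \cite{survey}). One interior node already
rules out their validity with a constant independent of $f$, even for large $n$.
This is why the theorems above are stated in the uniform norm.

\begin{theorem}[negative result for pointwise estimates]\label{thpoint}
For every $r\in\N$ and $D\ge1$, there is $f\in\Delta^{(1)}$ with
$f(-1)<f(0)<f(1)$ and $\w_1(f^{(r-1)},t)\le r!\,t$ that has the following
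property. For all large $n$, no $P\in\Pi_n\cap\Delta^{(1)}$ satisfies both
$P(0)=f(0)$ and $|f-P|\le D\rho_n^r$ on $I$.
\end{theorem}

\begin{proof}
Let $f(x):=(x-1+\delta)_+^r-(-x)_+^r$ with $0<\delta\le1/2$. Suppose that such a
$P$ exists for some large $n$, and put $t:=2(2D)^{1/r}/n$ and $x^*:=-t$. Since
$\rho_n\le2/n$, we have $|P(x^*)|\ge t^r/2$, and
\[
|P(x)|\le|x|^r+t^r\le c(r)\,t^r(1+\sigma(x,x^*)/t)^r,\qquad x\in I .
\]
By monotonicity, on $[0,1-\delta]$,
\[
0\le P\le P(1-\delta)\le D\rho_n^r(1-\delta)\le\delta^{r/2}t^r .
\]
Lemma~\ref{lemtwo} with $\rho=\arcsin t$ gives
$\ln(1/\delta)\le c(r)(1+nt)\le c(r)D^{1/r}$. This fails if $\delta$ is chosen
small enough.
\end{proof}

\end{document}
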